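\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{para}[thm]{}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{thm}

\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\lt}{\otimes^{\mathbf L}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
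\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[Flatness of formally smooth algebras]{Flatness of formally smooth algebras over noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Grothendieck proved that a formally smooth homomorphism between noetherian rings is flat. We settle the case in which only the base is noetherian. All formally smooth algebras over a noetherian ring $A$ are flat if and only if $A$ is a finite product of artinian local rings, each containing a field. The same holds for formally \'etale algebras. Over the integers, every abelian group is a direct summand of a formally \'etale algebra. Flatness can fail even when the whole cotangent complex vanishes. In that case the flat dimension is at most the supremum of the depths of the local rings of $A$, and this bound is sharp for every $A$.
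\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The infinitesimal lifting property is the most flexible definition of smoothness. It makes sense for every ring homomorphism, and it is often applied to algebras with no finiteness property, such as perfect rings and direct limits of \'etale algebras. Its geometric use rests on flatness, which is not part of the definition. Grothendieck proved that a formally smooth homomorphism $A\to B$ is flat if it is of finite presentation \cite[(17.5.1)]{EGA44}, and also if $A$ and $B$ are both noetherian \cite[(\textbf{0}, 19.7.1)]{EGA41}.

Some hypothesis is needed. The quotient of a ring by an idempotent ideal is formally \'etale, and it need not be flat. Examples are given in \cite[Tags 057V and 060H]{St} and, with $B$ a field, in \cite[Example 1.12]{ABM}. They depend on the base not being noetherian, since in a noetherian ring an idempotent ideal is generated by an idempotent. This leaves the following problem.
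\begin{quote}
\emph{Let $A$ be a noetherian ring. Is every formally smooth $A$-algebra flat? Is this true at least for formally \'etale algebras, or for algebras whose cotangent complex vanishes?}
\end{quote}
We have found neither a proof nor a counterexample in the literature, even for $A=\ZZ$.

The closest positive result we know is due to Gabber. Over a regular noetherian ring of characteristic $p$, an algebra whose relative Frobenius is an isomorphism is flat \cite[Proposition 5.2]{Ka}. This hypothesis is stronger than being formally \'etale; the two are compared in \cite{CS} and \cite{DO}. In the negative direction, earlier work concerns reducedness. Gabber constructed a non reduced algebra with trivial cotangent complex over a perfect field of characteristic $p$ \cite{Bh}, and a non reduced formally unramified algebra in characteristic zero \cite[Theorem 2.2]{MS}. Non reduced algebras with trivial cotangent complex in characteristic zero were obtained recently in \cite{QB}. All these algebras are defined over fields, so they are flat.

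We answer the three questions for every noetherian ring $A$. The formally smooth $A$-algebras are all flat precisely when $A$ is a finite product of artinian local rings, each containing a field. The answer for formally \'etale algebras is the same (Theorem \ref{mainA}). The failure of flatness is of an unrestricted kind over $\ZZ$: every abelian group is a direct summand of a formally \'etale $\ZZ$-algebra (Theorem \ref{groups}). The cotangent complex does impose a restriction. The supremum of the flat dimensions of the $A$-algebras $B$ with $\LL_{B/A}=0$ equals the supremum of the depths of the local rings of $A$ (Theorem \ref{mainB}). So these algebras are all flat precisely when every prime ideal of $A$ is an associated prime.

The argument has three stages. Sections \ref{sec1} to \ref{sec3} produce a family of flat algebras with trivial cotangent complex and an explicit basis. Sections \ref{sec4} and \ref{sec5} obtain non flat algebras from them and bound the flat dimension. Section \ref{sec6} draws the conclusions.

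After the preliminaries, Section \ref{sec2} gives a criterion for a homomorphism to induce zero on the homology of cotangent complexes. One writes the homomorphism as a convolution product along the rows, and also along the columns, of a $3\times4$ array. The Leibniz rule then shows that three times the induced map equals four times the induced map. This double count is borrowed from Greechie's construction of orthomodular lattices without states \cite{Gr}. In Section \ref{sec3} we realize the array in a direct system of rings. The plan of killing the cotangent complex along a direct system is Gabber's, and the orthogonality relation we use is modeled on the products of Foulis and Randall \cite{FR}. The feature of our rings that matters afterwards is a pair of idempotent ideals whose product is zero and whose intersection is not.

In Section \ref{sec4} we introduce denominators along one of these ideals and divide by the other, which creates divisible torsion in their intersection. A second construction imposes arbitrary integral relations. It also gives a formally \'etale $\FF_p$-algebra with no flat lifting modulo $p^2$ (Corollary \ref{nolift}). In Section \ref{sec5} we show that the first construction keeps the cotangent complex trivial. Then we prove that an algebra with projective cotangent complex becomes constant over the Koszul complex of the base, which accounts for the role of depth. The last section contains the classification theorems, together with the weak forms of flatness that always hold.

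\section{Preliminaries}\label{sec1}

Rings are commutative with unit. They are not assumed noetherian unless we say so, and they carry the discrete topology. An unadorned tensor product is taken over $\ZZ$. We write $k(\fp)$ for the residue field at a prime $\fp$ and $\fd_A$ for flat dimension over $A$.

\begin{para}
An $A$-algebra $B$ is \emph{formally smooth} (resp.\ \emph{formally \'etale}) if, for every $A$-algebra $T$ and every nilpotent ideal $\fa\subset T$, the map
\[
\Hom_{A\text{-alg}}(B,T)\longrightarrow\Hom_{A\text{-alg}}(B,T/\fa)
\]
is surjective (resp.\ bijective). Let $\LL_{B/A}$ be the cotangent complex. We call $B$ \emph{$\LL$-trivial} if $\LL_{B/A}$ is acyclic, and \emph{$\LL$-smooth} if $\LL_{B/A}$ is quasi-isomorphic to a projective $B$-module placed in degree zero.
\end{para}

\begin{para}\label{cot}
We use the following known facts. For (2) and (3) see \cite[Chapitre II]{Il}.
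\begin{enumerate}
\item
An $\LL$-smooth algebra is formally smooth, and an $\LL$-trivial algebra is formally \'etale \cite[Tags 031J, 08RB and 00UO]{St}.
\item
The cotangent complex commutes with filtered direct limits, and localizations are $\LL$-trivial. By the transitivity triangle, if $B$ is $\LL$-trivial over $A$, then a $B$-algebra is $\LL$-trivial over $B$ if and only if it is so over $A$.
\item
If $B$ and $C$ are $A$-algebras with $\Tor^A_i(B,C)=0$ for all $i>0$, and $T=B\otimes_AC$, the canonical maps give isomorphisms
\[
\LL_{B/A}\lt_BT\cong\LL_{T/C},\qquad
(\LL_{B/A}\lt_BT)\oplus(\LL_{C/A}\lt_CT)\cong\LL_{T/A}.
\]
\item
If $\fa\subset R$ is an ideal and $R/\fa$ is $\LL$-trivial over $R$, then $\Tor_i^R(R/\fa,R/\fa)=0$ for all $i>0$. Equivalently, multiplication gives an isomorphism $\fa\lt_R\fa\cong\fa$. This is the case $\fa=\fa^2$ of Quillen's characterization of quasi-regular ideals \cite[Theorem 6.13]{Qu}.
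\end{enumerate}
\end{para}

The next three lemmas are standard. We include their short proofs.

\begin{lem}\label{closure}
Any colimit of formally \'etale $A$-algebras is formally \'etale. If $B$ is formally \'etale and $J\subset B$ is an ideal with $J=J^2$, then $B/J$ is formally \'etale.
\end{lem}

\begin{proof}
The first assertion holds because a limit of bijections is a bijection. For the second, a homomorphism $B\to T$ that takes $J$ into a nilpotent ideal kills $J$, since $J=J^n$ for all $n\ge1$.
\end{proof}

\begin{lem}\label{rigid}
Let $\fa\subset A$ be a nilpotent ideal and let $B$ be a formally smooth $A$-algebra. If $B'$ is a flat $A$-algebra with $B'/\fa B'\cong B/\fa B$, then $B\cong B'$.
\end{lem}

\begin{proof}
Lift the isomorphism to $u\colon B\to B'$. As $\fa$ is nilpotent, $u$ is surjective. As $B'$ is flat, $\ker u=\fa\ker u$, and hence $\ker u=0$.
\end{proof}

\begin{lem}\label{fdlocal}
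Let $A$ be noetherian, $M$ an $A$-module and $d\ge0$. If $\Tor_i^A(M,k(\fp))=0$ for all $i>d$ and all primes $\fp$, then $\fd_AM\le d$.
\end{lem}

\begin{proof}
Otherwise, choose an ideal $\fp$ maximal among those with $\Tor^A_i(M,A/\fp)\ne0$ for some $i>d$. A prime filtration of $A/\fp$ shows that $\fp$ is prime. For $a\notin\fp$ we have $\Tor^A_{i+1}(M,A/(\fp+aA))=0$, so $a$ acts injectively on $\Tor^A_i(M,A/\fp)$. This module therefore embeds in its localization $\Tor^A_i(M,k(\fp))=0$, a contradiction.
\end{proof}

\section{Convolution and the cotangent complex}\label{sec2}

In this section we prove a Leibniz rule for the homology of the cotangent complex and deduce a vanishing criterion. Fix a ring $A$. For an $A$-algebra $T$ put $\HH(T)=\bigoplus_iH_i(\LL_{T/A})$. This is a $T$-module, and a homomorphism of $A$-algebras $g$ induces a $g$-semilinear map $\HH(g)$, functorially in $g$.

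\begin{para}\label{conv}
Let $C$ be a \emph{flat} $A$-algebra with a coassociative and cocommutative $A$-algebra homomorphism $\Delta\colon C\to C\otimes_AC$. No counit is required. Let $C_m$ be the $m$-fold tensor power of $C$ over $A$, let $\epsilon_1,\dots,\epsilon_m\colon C\to C_m$ be the canonical maps, and let $\Delta_m\colon C\to C_m$ be the iterate of $\Delta$. Homomorphisms of $A$-algebras $x_1,\dots,x_m\colon C\to T$ define a homomorphism $(x_1,\dots,x_m)\colon C_m\to T$. Their \emph{convolution} is
\[
x_1*\dots*x_m=(x_1,\dots,x_m)\circ\Delta_m\colon C\longrightarrow T.
\]
This operation is associative and commutative.

The maps $\epsilon_k$ are flat. By \ref{cot}(3) we thus have
\begin{equation}\label{kunneth}
\HH(C_m)=\HH^{1}_m\oplus\dots\oplus\HH^m_m,
\end{equation}
where $\HH_m^k\cong\HH(C)\otimes_{C,\epsilon_k}C_m$ is the submodule generated by the image of $\HH(\epsilon_k)$. Let $\pi_m^k$ be the projector onto $\HH^k_m$. For $x,y\colon C\to T$ define the additive map
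\[
\partial(x,y)=\HH((x,y))\circ\pi^1_2\circ\HH(\Delta)\colon\HH(C)\longrightarrow\HH(T).
\]
\end{para}

\begin{lem}\label{leibniz}
Let $x_1,\dots,x_m\colon C\to T$ be homomorphisms of $A$-algebras, with $m\ge2$, and let $y_k$ be the convolution of the $x_l$ with $l\neq k$. Then
\[
\HH(x_1*\dots*x_m)=\sum_{k=1}^m\partial(x_k,y_k).
\]
\end{lem}

\begin{proof}
Fix $k$. Let $g\colon C_2\to C_m$ be equal to $\epsilon_k$ on the first factor. On the second factor let it be $\Delta_{m-1}$ followed by the canonical map $C_{m-1}\to C_m$ that omits the $k$-th factor. Then
\[
g\circ\Delta=\Delta_m,\qquad(x_1,\dots,x_m)\circ g=(x_k,y_k).
\]
The map $\HH(g)$ takes $\HH^1_2$ into $\HH^k_m$. By \eqref{kunneth} applied to $C_{m-1}$, it takes $\HH_2^2$ into $\bigoplus_{l\ne k}\HH^l_m$. Hence $\pi^k_m\circ\HH(g)=\HH(g)\circ\pi_2^1$, and
\[
\HH((x_1,\dots,x_m))\circ\pi^k_m\circ\HH(\Delta_m)=\partial(x_k,y_k).
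\]
Now add over $k$.
\end{proof}

\begin{propo}\label{grid}
Let $C$ be as in \ref{conv}. Let $\iota$, $x_{ij}$, $y_{ij}$ be homomorphisms of $A$-algebras $C\to T$, for $1\le i\le3$ and $1\le j\le4$. Suppose that for all $i,j$:
\begin{enumerate}
\item $y_{ij}$ is the convolution of the $x_{ij'}$ with $j'\ne j$;
\item $y_{ij}$ is the convolution of the $x_{i'j}$ with $i'\ne i$;
\item $x_{ij}*y_{ij}=\iota$.
\end{enumerate}
Then $\HH(\iota)=0$.
\end{propo}

\begin{proof}
Consider the $3\times4$ array of maps $\partial(x_{ij},y_{ij})$. By Lemma \ref{leibniz}, each of its rows and each of its columns has sum $\HH(\iota)$. Adding all the entries gives $3\HH(\iota)=4\HH(\iota)$.
\end{proof}

\section{Cylinder algebras}\label{sec3}

We now construct rings to which Proposition \ref{grid} applies. Their bases consist of classes of subsets of a product space. We first describe their ideals and then prove that they are $\LL$-trivial, also when denominators are allowed along an ideal.

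\begin{para}\label{rook}
Let $X=\{1,2,3\}\times\{1,2,3,4\}$. For $a,b\in X$ write $a\perp b$ if $a\neq b$ and they lie in the same row or in the same column. For a set $I$ and $u,v\in X^I$ write $u\perp v$ if $u_s\perp v_s$ for some $s\in I$. This relation is symmetric, and no point is orthogonal to itself.

For $U\subset X^I$, let $U^\perp$ be the set of points orthogonal to all points of $U$. Write $U\perp V$ if $V\subset U^\perp$; this is again symmetric. We call $U$ and $U'$ \emph{equivalent} if $U^\perp=U'^\perp$. The empty set is equivalent only to itself, and $(X^I)^\perp=\emptyset$.

Let $\ell\subset X$ be a row or a column. It has at least three points, and a point outside $\ell$ is orthogonal to only one of them. Therefore
\begin{equation}\label{lines}
\ell^\perp=\emptyset,\qquad(\ell\setminus\{a\})^\perp=\{a\}\quad\text{for }a\in\ell.
\end{equation}
\end{para}

\begin{lem}\label{product}
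Let $I=I'\sqcup I''$ and let $\pr\colon X^I\to X^{I'}$ be the projection. Let $U,V\subset X^{I'}$, let $Q,Q'\subset X^{I''}$ and let $W\subset X^I$.
\begin{enumerate}
\item $U\times Q\perp V\times Q'$ if and only if $U\perp V$ or $Q\perp Q'$.
\item $(U\times Q)^\perp=(U^\perp\times X^{I''})\cup(X^{I'}\times Q^\perp)$. In particular, the class of $U\times Q$ depends only on the classes of $U$ and $Q$.
\item $U\times X^{I''}\perp W$ if and only if $U\perp\pr(W)$. In particular, the class of $\pr(W)$ depends only on the class of $W$.
\end{enumerate}
\end{lem}

\begin{proof}
Two points $(u,q)$ and $(v,q')$ fail to be orthogonal exactly when $u\not\perp v$ and $q\not\perp q'$. This gives (1), and (2) is the case where $V$ and $Q'$ are single points.

In (3) the condition is clearly sufficient. Conversely, if $u\in U$ and $(v,q)\in W$, then $(u,q)\perp(v,q)$ forces $u\perp v$. Taking for $U$ a single point shows that $W^\perp$ determines $\pr(W)^\perp$.
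\end{proof}

\begin{defn}
A \emph{cylinder} in $X^I$ is the inverse image of a subset of $X^F$, for some finite $F\subset I$. The \emph{cylinder algebra} $D_I$ is the free abelian group on the equivalence classes $[U]$ of cylinders, with product
\[
[U][V]=
\begin{cases}
[U\cup V]&\text{if }U\perp V,\\
0&\text{otherwise.}
\end{cases}
\]
This is well defined, because the condition $U\perp V$ depends only on the two classes and $(U\cup V)^\perp=U^\perp\cap V^\perp$. With either bracketing, a triple product is the class of the union if the three sets are pairwise orthogonal, and zero otherwise. So $D_I$ is a commutative ring with unit $[\emptyset]$.

The classes of nonempty cylinders span an ideal $N_I$, and $D_I=\ZZ\oplus N_I$. We put $e=[X^I]\in N_I$.

For $I'\subset I$, Lemma \ref{product} shows that $[U]\mapsto[U\times X^{I\setminus I'}]$ is injective on classes and defines a ring homomorphism. We use it to regard $D_{I'}$ as a subring of $D_I$. All these subrings have the same element $e$, and $D_I$ is the union of the $D_F$ with $F\subset I$ finite.
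\end{defn}

\begin{lem}\label{ideals}
The cylinder algebras have the following properties.
\begin{enumerate}
\item If $I',I''\subset I$ are disjoint, then $N_{I'}N_{I''}=0$. In particular, $eN_I=0$.
\item If $I$ is infinite, then $N_I=N_I^2$.
\item If $I=I'\sqcup I''$, there is a $D_{I'}$-linear map
\[
D_I/N_{I''}D_I\longrightarrow D_{I'}/(e)
\]
that takes $1$ to $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two nonempty cylinders that depend on disjoint sets of coordinates have a common point, so they are not orthogonal. For the last assertion note that $e\in N_\emptyset$.

(2) Let $U\subset X^F$ be nonempty, with $F$ finite. Choose $s\in I\setminus F$ and a row $\ell\subset X$. By \eqref{lines} and Lemma \ref{product}, in $D_{F\cup\{s\}}$ we have
\[
[U]=[U\times X]=[U\times\ell]=\prod_{a\in\ell}[U\times\{a\}].
\]

(3) By Lemma \ref{product}(3), the rule $[W]\mapsto[\pr(W)]$ defines a $D_{I'}$-linear map $D_I\to D_{I'}$. It takes $1$ to $1$. The ideal $N_{I''}D_I$ is spanned by classes of cylinders that contain a set $X^{I'}\times Q$ with $Q\ne\emptyset$. Each of these classes is sent to $e$.
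\end{proof}

\begin{para}\label{defC}
Let $A$ be a ring, let $S\subset A$ be a multiplicative subset, possibly containing $0$, and let $I'\subset I$. The ideal $J=N_{I'}D_I$ is spanned by basis elements. Put
\[
C(A,S,I',I)=\bigoplus_{[U]\notin J}A\,[U]\ \oplus\bigoplus_{[U]\in J}S^{-1}A\,[U].
\]
As $J$ is an ideal, the rule $(a[U])(b[V])=ab[U][V]$ makes this an $A$-algebra. It is flat. It equals $A\otimes D_I$ if $S=\{1\}$, and $A\otimes(D_I/J)$ if $0\in S$.
\end{para}

\begin{propo}\label{Ctrivial}
If $I'$ is infinite, then $C(A,S,I',I)$ is $\LL$-trivial over $A$.
\end{propo}

\begin{proof}
The algebra is the filtered direct limit of the algebras $C_F=C(A,S,F\cap I',F)$, with $F\subset I$ finite. Given $F$, choose $s\in I'\setminus F$. By \ref{cot}(2) it is enough to prove that the transition map $\iota\colon C_F\to C_{F\cup\{s\}}$ satisfies $\HH(\iota)=0$.

The rule $\Delta(a[U])=a[U]\otimes[U]$ defines an $A$-algebra homomorphism $C_F\to C_F\otimes_AC_F$. It is coassociative. It is cocommutative because $S^{-1}A\otimes_AS^{-1}A=S^{-1}A$. So we are in the situation of \ref{conv}.

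Let $Q\subset X$ be nonempty. Then $Q\not\perp Q$, so by Lemma \ref{product} the rule $[U]\mapsto[U\times Q]$ defines a ring homomorphism $D_F\to D_{F\cup\{s\}}$. It takes $N_{F\cap I'}$ into $N_{(F\cap I')\cup\{s\}}$. Since $s\in I'$, it induces a homomorphism of $A$-algebras
\[
x_Q\colon C_F\longrightarrow C_{F\cup\{s\}},\qquad a[U]\longmapsto a[U\times Q].
\]
By the same lemma, $x_Q$ depends only on $Q^\perp$, and $x_Q*x_{Q'}=x_{Q\cup Q'}$ whenever $Q\perp Q'$. Moreover $x_X=\iota$.

For $a=(i,j)\in X$, put $x_{ij}=x_{\{a\}}$ and $y_{ij}=x_{\ell\setminus\{a\}}$, where $\ell$ is either the row or the column through $a$. By \eqref{lines} the two choices give the same $y_{ij}$, and $x_{ij}*y_{ij}=x_\ell=x_X=\iota$. Proposition \ref{grid} now gives $\HH(\iota)=0$.
\end{proof}

\section{Formally \'etale algebras}\label{sec4}

This section contains two constructions of formally \'etale algebras that are not flat. The first works over any ring of positive dimension. The second covers the artinian rings of mixed characteristic.

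\begin{para}\label{defB}
Let $I=I_1\sqcup I_2$ with $I_1$ and $I_2$ countably infinite, and put $J_k=N_{I_k}D_I$. By Lemma \ref{ideals},
\begin{equation}\label{twoideals}
J_1^2=J_1,\qquad J_2^2=J_2,\qquad J_1J_2=0,\qquad e\in J_1\cap J_2.
\end{equation}
For a ring $A$ and a multiplicative subset $S\subset A$, put
\[
C=C(A,S,I_1,I),\qquad B(A,S)=C/J_2C,\qquad M_S=\coker(A\to S^{-1}A).
\]
\end{para}

\begin{propo}\label{Betale}
The $A$-algebra $B(A,S)$ is formally \'etale. As an $A$-module it is a direct sum of copies of $A$, $S^{-1}A$ and $M_S$, with at least one copy of $M_S$.
\end{propo}

\begin{proof}
The algebra $C$ is formally \'etale by Proposition \ref{Ctrivial}, and $J_2C$ is idempotent. So the first assertion follows from Lemma \ref{closure}.

Since $J_1J_2=0$, the ideal $J_2$ annihilates all the summands $S^{-1}A\,[U]$ with $[U]\in J_1$. Hence $J_2C$ is the $A$-submodule generated by the basis elements of $J_2$. The component of $B(A,S)$ at $[U]$ is therefore $A$ if $[U]$ lies in neither ideal, $S^{-1}A$ if it lies only in $J_1$, zero if it lies only in $J_2$, and $M_S$ if it lies in both. The last case occurs for $[U]=e$.
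\end{proof}

\begin{cor}\label{posdim}
Every ring $A$ of positive Krull dimension has a formally \'etale algebra that is not flat.
\end{cor}

\begin{proof}
Choose primes $\fp\subsetneq\fq$ and $f\in\fq\setminus\fp$, and let $S$ be the set of powers of $f$. Then $M_S\otimes_AA/\fp=(A/\fp)_f/(A/\fp)$ is a nonzero torsion module over the domain $A/\fp$. So $M_S$ is not flat, and neither is $B(A,S)$.
\end{proof}

Over an artinian ring all the modules $M_S$ vanish. To produce torsion that is not divisible we use Lemma \ref{ideals}(3), which allows us to kill the element $e$ and nothing else.

\begin{thm}\label{groups}
Every abelian group $M$ is a direct summand of the additive group of a formally \'etale $\ZZ$-algebra.
\end{thm}

\begin{proof}
Let $\mathcal R$ consist of the sequence $(0)$ of length one and of all triples $(g_1,g_2,g_3)$ of elements of $M$ with sum zero. Then $M$ is presented by generators $\langle g\rangle$, for $g\in M$, and relations $\langle g_1\rangle+\dots+\langle g_n\rangle=0$, for $(g_1,\dots,g_n)\in\mathcal R$.

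Let $I=I_1\sqcup I_2\sqcup I_3$ be the union of three copies of $\NN$. Put $D=D_\NN$, and let $\rho_k\colon D\to D_I$ be the isomorphism onto $D_{I_k}$. Put also
\[
D'=D_{I_1\sqcup I_2}/N_{I_2}D_{I_1\sqcup I_2},
\]
viewed as a $D$-algebra through $\rho_1$. The rings $D$, $D_I$ and $D'$ are formally \'etale over $\ZZ$ by Proposition \ref{Ctrivial}. The element $e\in D$ maps to zero in $D'$. By Lemma \ref{ideals}(3) there is a $D$-linear map $\theta\colon D'\to D/(e)$ with $\theta(1)=1$.

Take a copy $N^{(g)}$ of $N_I$ for each $g\in M$, and write $x^{(g)}$ for the copy of $x\in N_I$. Consider the ring
\[
E=\ZZ\oplus\bigoplus_{g\in M}N^{(g)},\qquad\text{with }N^{(g)}N^{(h)}=0\text{ for }g\ne h.
\]
It is the quotient of $\bigotimes_{g\in M}D_I$ by the ideal generated by the products $N^{(g)}N^{(h)}$ with $g\neq h$. This ideal is idempotent by Lemma \ref{ideals}(2). So $E$ is formally \'etale by Lemma \ref{closure}.

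For $r=(g_1,\dots,g_n)\in\mathcal R$, define an additive map $\varphi_r\colon D\to E$ by
\[
\varphi_r(1)=1,\qquad\varphi_r(x)=\sum_{k=1}^n\rho_k(x)^{(g_k)}\quad\text{for }x\in N_\NN.
\]
For $k\ne l$ and $x,y\in N_\NN$ we have $\rho_k(x)^{(g_k)}\rho_l(y)^{(g_l)}=0$. This holds by the definition of $E$ if $g_k\ne g_l$, and by Lemma \ref{ideals}(1) if $g_k=g_l$. Hence $\varphi_r$ is a ring homomorphism. It satisfies
\[
\varphi_r(e)=e^{(g_1)}+\dots+e^{(g_n)}.
\]
Let $\overline E$ be the quotient of $E$ by the ideal generated by all the $\varphi_r(e)$. Since $eN_I=0$, this ideal is just the subgroup they generate. The $e^{(g)}$ form part of a basis of $E$. Therefore $\overline E$ is the direct sum of $M$ and a free abelian group.

Finally, put $E_r=E\otimes_{\varphi_r,D}D'$, and let $B$ be the tensor product over $E$ of all the $E_r$. By Lemma \ref{closure}, $B$ is formally \'etale over $\ZZ$. The map $E\to B$ kills every $\varphi_r(e)$, so it factors through $\overline E$. On the other hand, $\theta$ gives $E$-linear maps
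\[
E_r\longrightarrow E/(\varphi_r(e))\longrightarrow\overline E
\]
that take $1$ to $1$. Their products over the finite subsets of $\mathcal R$ are compatible. They define an $E$-linear map $B\to\overline E$ that takes $1$ to $1$, and which is thus a retraction of $\overline E\to B$. So $\overline E$, and with it $M$, is a direct summand of $B$.
\end{proof}

\begin{cor}\label{nolift}
Let $p$ be a prime number.
\begin{enumerate}
\item If $A$ is a local ring in which $p$ is neither zero nor a unit, there is a formally \'etale $A$-algebra that has $A/pA$ as a direct summand. It is not flat.
\item There is a formally \'etale $\FF_p$-algebra that has no flat lifting to $\ZZ/p^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $B$ be a formally \'etale $\ZZ$-algebra with $\ZZ/p$ as a direct summand. For (1) take $A\otimes B$, and note that a flat cyclic module over a local ring is free. In particular, $B/p^2B$ is not flat over $\ZZ/p^2$. By Lemma \ref{rigid}, any flat lifting of $B/pB$ would be isomorphic to $B/p^2B$. This gives (2).
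\end{proof}

\begin{rem}
Completion does not remove this torsion. The $p$-adic completion of the algebra $B$ just used is formally \'etale over $\ZZ_p$ for the $p$-adic topologies, and it still has $\ZZ/p$ as a direct summand.
\end{rem}

\section{$\LL$-smooth algebras}\label{sec5}

We turn to conditions on the whole cotangent complex. First we show that they do not imply flatness. Then we prove the local statement that limits how far flatness can fail.

\begin{propo}\label{Btrivial}
If $S\subset A$ consists of non zero divisors, then $B(A,S)$ is $\LL$-trivial over $A$.
\end{propo}

\begin{proof}
Keep the notation of \ref{defB}. Put $R=A\otimes D_I$ and $\fa_k=J_kR$, so that $B(A,S)=C\otimes_RR/\fa_2$. By Proposition \ref{Ctrivial}, the $A$-algebras $R$, $R/\fa_1$, $R/\fa_2$ and $C$ are $\LL$-trivial. Hence $R/\fa_k$ is $\LL$-trivial over $R$. By \ref{cot}(2) and (3), it suffices to show that $\Tor_i^R(C,R/\fa_2)=0$ for $i>0$.

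Let $P=\fa_1\lt_R\fa_2$. By \ref{cot}(4) we have $P\lt_RP\cong P$. Also $H_0(P)=\fa_1\otimes_R\fa_2=0$, because $\fa_1=\fa_1^2$ and $\fa_1\fa_2=0$. If $H_i(P)=0$ for all $i<n$, then $H_i(P\lt_RP)=0$ for all $i<2n$. Starting from $n=1$ we get $P=0$, and so
\[
\fa_1\lt_RR/\fa_2\cong\fa_1.
\]

Since $A\to S^{-1}A$ is injective, there is an exact sequence of $R$-modules
\[
0\longrightarrow R\longrightarrow C\longrightarrow M_S\otimes_A\fa_1\longrightarrow0.
\]
The $A$-module $\fa_1$ is free. Therefore
\[
(M_S\otimes_A\fa_1)\lt_RR/\fa_2\cong M_S\lt_A(\fa_1\lt_RR/\fa_2)\cong M_S\otimes_A\fa_1
\]
is concentrated in degree zero. The required vanishing follows from the long exact sequence.
\end{proof}

\begin{ex}
The ring $B(\ZZ,\ZZ\setminus\{0\})$ has trivial cotangent complex over $\ZZ$ and has $\QQ/\ZZ$ as a direct summand.
\end{ex}

\begin{cor}\label{sharp}
Let $(A,\fm,k)$ be a noetherian local ring and let $0\le d\le\depth A$. There is an $\LL$-trivial $A$-algebra of flat dimension $d$.
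\end{cor}

\begin{proof}
Choose a regular sequence $f_1,\dots,f_d$ in $\fm$. Let $S_j$ be the set of powers of $f_j$. Each $f_j$ is a non zero divisor, so $B_j=B(A,S_j)$ is $\LL$-trivial. It is a direct sum of copies of $A$, $A_{f_j}$ and
\[
M_j=A_{f_j}/A=\varinjlim_nA/(f_j^n).
\]
The module $M_j$ has flat dimension at most one, and $\Tor_1^A(M_j,-)$ is the functor of $f_j$-power torsion.

The module $B_1\otimes_A\dots\otimes_AB_{j-1}$ is a direct sum of localizations of direct limits of modules $A/(f_i^n:i\in\Lambda)$, with $\Lambda\subset\{1,\dots,j-1\}$. In a noetherian local ring, subsequences and powers of a regular sequence are regular. So $f_j$ acts injectively on this module, and its higher Tor modules with $B_j$ vanish. By induction and \ref{cot}(3), the algebra $B=B_1\otimes_A\dots\otimes_AB_d$ is $\LL$-trivial and agrees with the derived tensor product of the $B_j$.

It follows that $\fd_AB\le d$. As $M_j\lt_Ak\cong k[1]$ for every $j$, the summand $M_1\otimes_A\dots\otimes_AM_d$ shows that $\Tor_d^A(B,k)\ne0$.
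\end{proof}

\begin{para}\label{derived}
For the upper bound we work with simplicial commutative rings up to homotopy. We need two facts, for which see \cite[\S1.4.2 and Lemma 2.2.1.1]{TV}.
\begin{enumerate}
\item
For a simplicial commutative ring $K$ and $j\ge1$, the map of Postnikov truncations $K_{\le j}\to K_{\le j-1}$ is a square zero extension of $K$-algebras by $\pi_j(K)[j]$. Square zero extensions of $K$-algebras are preserved by derived base change.
\item
Let $R'$ be an $R$-algebra, and let $T'\to T$ be a square zero extension of simplicial $R$-algebras by a connective module $M$. The obstruction to lifting an $R$-algebra map $R'\to T$ to $T'$ lies in $\Ext^1_{R'}(\LL_{R'/R},M)$. If $R'$ is $\LL$-smooth over $R$, this group is zero and a lifting exists.
\end{enumerate}
\end{para}

\begin{propo}\label{koszul}
Let $(A,\fm,k)$ be a noetherian local ring and let $B$ be an $\LL$-smooth $A$-algebra. Then $\Tor^A_i(B,k)=0$ for all $i>\depth A$.
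\end{propo}

\begin{proof}
Choose generators $t_1,\dots,t_n$ of $\fm$, not necessarily minimal, with $t_1=p$ if $k$ has characteristic $p>0$. Consider the simplicial $A$-algebra
\[
K=A\lt_{\ZZ[Y_1,\dots,Y_n]}\ZZ,
\]
where $Y_i$ maps to $t_i$ in $A$ and to $0$ in $\ZZ$. Its underlying complex is the Koszul complex of $t=(t_1,\dots,t_n)$. Thus $\pi_0(K)=k$, and the largest $j$ with $\pi_j(K)\neq0$ is $n-\depth A$ \cite[Theorem 1.6.17]{BH}. By \ref{derived}(1), the map $K\to k$ is a finite composite of square zero extensions.

The ring $K$ is an algebra over the prime field $\FF$ of $k$. In characteristic zero, $A$ contains $\QQ$. In characteristic $p$, the choice of $t_1$ gives a map $\FF_p=\ZZ\lt_{\ZZ[Y_1]}\ZZ\to K$. The field extension $k/\FF$ is separable, hence $\LL$-smooth. So by \ref{derived}(2) the map $K\to k$ has a section $k\to K$.

Put $\overline B=B\lt_Ak$, and use the section to form $T=\overline B\lt_kK$. We regard $T$ as an $A$-algebra through $K$. The map
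\[
T\longrightarrow T\lt_Kk=\overline B
\]
is a finite composite of square zero extensions of $K$-algebras, and hence of $A$-algebras. Since $B$ is $\LL$-smooth, the canonical map $B\to\overline B$ lifts to an $A$-algebra map $B\to T$. This extends to a $K$-algebra map
\[
u\colon B\lt_AK\longrightarrow T,
\]
and $u\lt_Kk$ is the identity of $\overline B$. The cone of $u$ is a connective $K$-module. If it were nonzero, its lowest nonzero homotopy group would survive the base change to $k=\pi_0(K)$. So $u$ is an equivalence.

Taking homotopy groups, we obtain an isomorphism of graded groups
\begin{equation}\label{formula}
H_*(t;B)\cong\Tor^A_*(B,k)\otimes_kH_*(t;A),
\end{equation}
where $H_*(t;-)$ denotes Koszul homology. The left side vanishes in degrees greater than $n$, while $H_{n-\depth A}(t;A)\neq0$. The assertion follows.
\end{proof}

\section{Flatness theorems}\label{sec6}

Before stating the classification we record two consequences of flatness that do follow from formal smoothness. Both come from the usual lifting arguments, and they account for the shape of our examples.

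\begin{propo}\label{survive}
Let $A$ be a noetherian ring and $B$ a formally smooth $A$-algebra.
\begin{enumerate}
\item If $A'$ is an artinian local $A$-algebra containing a field, then $B\otimes_AA'$ is flat over $A'$.
\item The homomorphism $A\to B$ satisfies going-down. If $A$ is a domain, every $A$-torsion element of $B$ is nilpotent.
\end{enumerate}
\end{propo}

\begin{proof}
(1) By Cohen's theorem, $A'$ contains a copy of its residue field $k'$. Then $(B\otimes_Ak')\otimes_{k'}A'$ is a flat $A'$-algebra that lifts $B\otimes_Ak'$. By Lemma \ref{rigid} it is isomorphic to $B\otimes_AA'$.

(2) Let $\fq\subset B$ be a prime over $\fp$, and let $\fp'\subset\fp$ be a prime. By \cite[(\textbf{0}, 10.3.1)]{EGA31} there is a flat local homomorphism from $A_\fp$ to a complete noetherian local ring $A'$ with residue field $k(\fq)$. Lifting $B\to k(\fq)$ successively modulo the powers of the maximal ideal of $A'$, we get an $A$-algebra map $B\to A'$. By faithful flatness, $A'$ has a prime over $\fp'$. Its inverse image in $B$ lies over $\fp'$ and is contained in $\fq$.

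If $A$ is a domain, it follows that every minimal prime of $B$ lies over $(0)$. So it contains every torsion element.
\end{proof}

\begin{rem}
By (2), a reduced formally smooth algebra over a Dedekind domain is flat. Nilpotent elements are thus unavoidable in the examples over $\ZZ$ or $\QQ[t]$.
\end{rem}

\begin{thm}\label{mainA}
For a noetherian ring $A$ the following conditions are equivalent:
\begin{enumerate}
\item Every formally smooth $A$-algebra is flat.
\item Every formally \'etale $A$-algebra is flat.
\item $A$ is a finite product of artinian local rings, each of which contains a field.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is clear. For (3) $\Rightarrow$ (1), apply Proposition \ref{survive}(1) to the local factors of $A$.

Assume (2). By Corollary \ref{posdim}, $A$ is artinian. Let $A'$ be one of its local factors. A formally \'etale $A'$-algebra is formally \'etale over $A$, so $A'$ also satisfies (2). If the residue field of $A'$ has characteristic zero, then $A'$ contains $\QQ$. If it has characteristic $p>0$, Corollary \ref{nolift}(1) forces $p=0$ in $A'$, so $A'$ contains $\FF_p$.
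\end{proof}

\begin{thm}\label{mainB}
Let $A$ be a nonzero noetherian ring, and put
\[
\delta(A)=\sup\{\depth A_\fp:\fp\in\spec A\}.
\]
\begin{enumerate}
\item Every $\LL$-smooth $A$-algebra $B$ satisfies $\fd_AB\le\delta(A)$.
\item For every integer $d$ with $0\le d\le\delta(A)$, there is an $\LL$-trivial $A$-algebra $B$ with $\fd_AB=d$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume that $\delta(A)$ is finite. For each prime $\fp$, the algebra $B\otimes_AA_\fp$ is $\LL$-smooth over $A_\fp$ by \ref{cot}(3). So Proposition \ref{koszul} gives $\Tor_i^A(B,k(\fp))=0$ for $i>\delta(A)$. Now apply Lemma \ref{fdlocal}.

(2) Choose $\fp$ with $\depth A_\fp\ge d$, and let $B$ be the $A_\fp$-algebra given by Corollary \ref{sharp}. As $A\to A_\fp$ is a localization, $B$ is $\LL$-trivial over $A$ and $\fd_AB=\fd_{A_\fp}B=d$.
\end{proof}

\begin{cor}\label{assoc}
For a noetherian ring $A$ the following conditions are equivalent:
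\begin{enumerate}
\item Every $\LL$-smooth $A$-algebra is flat.
\item Every $\LL$-trivial $A$-algebra is flat.
\item Every prime ideal of $A$ is an associated prime of $A$.
\end{enumerate}
\end{cor}

\begin{proof}
A prime $\fp$ is associated if and only if $\depth A_\fp=0$. So the corollary follows from Theorem \ref{mainB}.
\end{proof}

\begin{ex}
The rings of Corollary \ref{assoc} form a strictly larger class than those of Theorem \ref{mainA}. Let $k$ be a field. Over $\ZZ/p^2$, and over the one-dimensional ring $k[[x,y]]/(x^2,xy)$, every $\LL$-smooth algebra is flat, while some formally \'etale algebra is not.

The algebra over $\ZZ/p^2$ given by Corollary \ref{nolift} has infinite flat dimension, because $\ZZ/p$ does. So in Theorem \ref{mainB}(1) the hypothesis that $B$ is $\LL$-smooth cannot be replaced by the hypothesis that it is formally \'etale.
\end{ex}

\end{document}
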